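\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\bar{u}}
\allowdisplaybreaks

\title{When Do Envy-Free Allocations Exist\\ Under Correlated Utilities?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free allocations of $m$ indivisible items among $n$ agents whose utilities may be adversarial and almost identical. Starting from arbitrary base utilities with bounded marginals, we add to each item a random common value, shared by all agents, and to each agent--item pair an independent private value of magnitude $\sigma$. Earlier results for correlated utilities rely on substantial disagreement between the agents, and even independent utilities call for $\Theta(n\log n/\log\log n)$ items when $m$ is far from a multiple of $n$. We prove that for additive base utilities, the worst-case threshold in our model is $(n-1)\log(1/\sigma)/\log n$, up to a factor of $1\pm\epsilon$ and an additive $O(n)$. In particular, $O(n)$ items suffice regardless of divisibility, even if the agents agree on every item to within $1/\mathrm{poly}(n)$. The same threshold holds for non-additive base utilities, with additive term $O(n\log n)$. The proof shows that random common values can take the place of money.
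\end{abstract}

\section{Introduction}

An allocation is \emph{envy-free} if no agent would rather have the bundle of someone else \citep{Foley67}. With indivisible items this requirement can be impossible to meet, but in practice it is often met with few items. On the website Spliddit, for instance, 93\% of the instances with at least three items per agent admit an envy-free allocation (\citealp{BaiFeGo22}, as summarized by \citealp{GargNaSh25}). A theory of random instances has been developed to explain when such allocations should be expected.

For $n$ agents with independent, identically distributed additive utilities for $m$ items, the theory is well understood. \citet{DickersonGoKa14} proved that $m=\Omega(n\log n)$ items suffice. \citet{ManurangsiSu19} discovered that below this bound the answer depends on divisibility: $m\ge 2n$ is enough if $n$ divides $m$, whereas order $n\log n/\log\log n$ items are necessary if $m$ is far from a multiple of $n$. The latter bound is tight \citep{ManurangsiSu21}.

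Independence, however, removes what makes fair division contentious, namely that people want the same things. Heirs largely agree that a house is worth more than a chair. Existing results that allow correlation treat the disagreement between agents as a constant. They use it to create a margin larger than the random fluctuations in the value of a bundle, so the number of items they need grows polynomially as the disagreement shrinks. How many items are really needed when the agents nearly agree? And does the divisibility phenomenon persist once items differ in quality?

We answer both questions in a smoothed model. An adversary chooses \emph{base utilities} $a_1,\dots,a_n$, not necessarily additive or monotone, whose marginals are at most $K$ in absolute value. Each item $j$ then receives a random \emph{common value} $v_j\in[0,1]$, and each agent--item pair a random \emph{private value} $\xi_{ij}\in[0,1]$. The utility of agent $i$ for a bundle $S$ is
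\[
u_i(S)=a_i(S)+\sum_{j\in S}\left(v_j+\sigma\xi_{ij}\right).
\]
We show that for $\sigma\le 1$, existence is governed by the quantity
\[
m^*=(n-1)\,\frac{\log(1/\sigma)}{\log n}.
\]
For additive base utilities, an envy-free allocation is likely to exist as soon as $m\ge(1+\epsilon)m^*$ and $m\ge CKn$, where $C$ is a constant (Theorem~\ref{thm:existence}). Both conditions are necessary. If the base utilities are identical and monotone, for example zero, then an envy-free allocation is unlikely to exist for $m\le(1-\epsilon)m^*$ (Theorem~\ref{thm:non-existence}), and there are base utilities for which order $Kn$ items are needed (Proposition~\ref{prop:linear}). The worst-case threshold is thus $\Theta(Kn+m^*)$ for all $n$, $K$ and $\sigma\le1$, with leading constant $1$ whenever $m^*$ dominates. For general base utilities we prove the same upper bound with $Kn$ replaced by $K^2n\log(Kn)$.

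These results change the picture from the independent model in three ways. First, the required number of items is logarithmic in $1/\sigma$. For constant $K$ and additive utilities, $O(n)$ items suffice even when $\sigma=n^{-100}$. Second, the divisibility phenomenon is fragile. If independent uniform utilities are perturbed by a common value of any fixed width $\rho\in(0,1]$, then $O(n/\rho)$ items suffice for every remainder of $m$ modulo $n$. In this sense correlation makes envy-freeness \emph{easier}. Third, the threshold is robust to the form of the preferences: it covers goods, chores and mixed items, as well as submodular utilities and utilities with complementarities. Going beyond additivity is a direction raised by \citet{ManurangsiSu19}.

Our proof starts from the fact that any partition of the items can be made envy-free with suitable payments. We show that among exponentially many partitions, there is one whose common values happen to supply its own payments, to exponential precision. The main step uses Pajor's form of the Sauer--Shelah lemma to treat part of the randomness as if it were under our control. The argument does not give an efficient algorithm.

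\subsection{Related Work}

\citet{DickersonGoKa14} already allowed correlation between agents, and their experiments include a model in which every item has an intrinsic value. Later work relaxed their assumptions to cover asymmetric agents \citep{BaiGo22}, non-identical items \citep{KaleKuGa25}, and general joint distributions under which the agents disagree \citep{GargNaSh25,DangHaMa26}. For a general remainder of $m$ modulo $n$, none of these results goes below order $n\log n/\log\log n$ items. The model closest to ours is that of \citet{BaiFeGo22}, who apply independent random boosts to worst-case additive utilities. Their perturbation has no common component, so the two models are formally incomparable; Section~\ref{sec:non-existence} shows that a logarithmic dependence on the noise is impossible without such a component. Non-additive utilities have been studied under random renaming of the items \citep{BenadeHaPs24,Manurangsi26}. That model needs no bound on the marginals, but requires $n\mid m$ and $m=\Omega(n^2)$.

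We build on the theory of envy-freeness with money \citep{Aragones95,HalpernSh19,BrustleDiNa20}; see \citet{Wu26} for subsidies in random instances. No money is used in our allocations. When the base utilities vanish, our problem is closely related to random number partitioning. For two parts, this problem was analyzed by \citet{KarmarkarKaLu86} and \citet{BorgsChPi01}. For a fixed number $n$ of parts, the critical exponent $\log n/(n-1)$ was derived by \citet{BaukeMeEn03} using methods of statistical mechanics. In our setting $n$ may be linear in $m$, and the target sums depend adversarially on the partition. Our use of the pairwise independence of modular subset sums follows \citet{ImpagliazzoNa96}.

\section{Preliminaries}
\label{sec:prelims}

Let $N=[n]$ be the set of agents, where $n\ge2$, let $M=[m]$ be the set of items, and put $R:=m/n$. Logarithms are natural unless a base is shown. For numbers $x_j$ indexed by items, we write $x(S):=\sum_{j\in S}x_j$. An \emph{allocation} is a partition $(M_1,\dots,M_n)$ of $M$, so no item is discarded. Its \emph{envy} is $\max_{i,i'}\,(u_i(M_{i'})-u_i(M_i))$, and it is \emph{envy-free} if this quantity is zero.

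Throughout, we fix two distributions $\cD$ and $\cU$ on $[0,1]$ whose densities are bounded above by a constant $\beta\ge 1$. We assume that the density $\varphi$ of $\cD$ is piecewise continuous. Uniform and truncated normal distributions are examples.

\begin{definition}
\label{def:model}
Let $K\ge1$ and $0<\sigma\le K$. For $i\in N$, let $a_i:2^M\to\R$ satisfy $a_i(\emptyset)=0$ and $|a_i(S\cup\{j\})-a_i(S)|\le K$ for all $S$ and $j$. In the \emph{common-value model}, we draw $v_j\sim\cD$ and $\xi_{ij}\sim\cU$ independently for all $i\in N$ and $j\in M$, and set
\[
u_i(S):=a_i(S)+v(S)+\sigma\xi_i(S).
\]
\end{definition}

The parameters $n,m,K,\sigma$ may be related arbitrarily. We write
\[
\lambda:=\max\{0,\log(1/\sigma)\},\qquad m^*:=\frac{(n-1)\lambda}{\log n},\qquad L:=\frac{m\log n}{n-1},
\]
so that comparing $m$ with $m^*$ is the same as comparing $L$ with $\lambda$. For $R\ge1$ we have
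\begin{equation}
\label{eq:L}
L\ge R\log n\ge\frac{R}{1+\log_2R}\cdot\log m .
\end{equation}
In particular, $L/\log m\to\infty$ as $R\to\infty$, uniformly in $n$.

We need four known tools. A set $A\subseteq\{0,1\}^P$ \emph{shatters} $W\subseteq P$ if every element of $\{0,1\}^W$ is the restriction of some element of $A$.

\begin{proposition}[\citealp{Pajor85}]
\label{prop:pajor}
For any finite set $P$, every $A\subseteq\{0,1\}^P$ shatters at least $|A|$ subsets of $P$.
\end{proposition}

The next two statements concern payments. The first combines the characterization of envy-freeable assignments \citep{Aragones95,HalpernSh19} with the isolation lemma \citep{MulmuleyVaVa87,BeierVo06}. Short proofs of both are included in Appendix~\ref{app:payments}.

\begin{proposition}
\label{prop:assignment}
Let $X$ be an $n\times n$ matrix with independent entries whose densities are at most $b$, and let $\gamma>0$. With probability at least $1-n^3b\gamma$, there are a permutation $\pi$ and a vector $p\in\R^n$ such that
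\[
X_{i\pi(i)}+p_i\ge X_{i\pi(i')}+p_{i'}+\gamma\qquad\text{for all } i\ne i'.
\]
Any such $p$ satisfies $\max_ip_i-\min_ip_i\le\max_{i,l,l'}\,(X_{il}-X_{il'})$.
\end{proposition}

\begin{proposition}[\citealp{BrustleDiNa20}]
\label{prop:dollar}
Suppose that $n$ agents have additive utilities for $sn$ objects, each object being worth between $0$ and $B$ to each agent. Then one can give every agent exactly $s$ objects and a payment in $[0,B]$ so that no agent prefers the objects and payment of another agent to her own.
\end{proposition}

Finally, bounded-degree edge expanders exist on any number of vertices: take a random $4$-regular graph if the number is large \citep{Bollobas88}, and a complete graph otherwise. Replacing every edge by a constant number of arcs in each direction gives the following.

\begin{proposition}
\label{prop:expander}
There is an absolute constant $d$ such that for every $g\ge2$, there is a loopless directed multigraph $\Gamma_g$ on $g$ vertices with the following properties. Every vertex is incident to at most $d$ arcs, and every set $S$ of at most $g/2$ vertices has at least $|S|$ entering arcs and at least $|S|$ leaving arcs.
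\end{proposition}

\section{Existence}
\label{sec:existence}

The main result of the paper is the following.

\begin{theorem}
\label{thm:existence}
For every $\epsilon\in(0,1)$, there is a constant $C$ depending only on $\epsilon$, $\cD$ and $\beta$ with the following property. Suppose that $m\ge(1+\epsilon)m^*$ and that at least one of these conditions holds:
\begin{enumerate}
\item[(i)] the base utilities are additive and $m\ge CKn$;
\item[(ii)] $m\ge CK^2n\log(Kn)$.
\end{enumerate}
Then an envy-free allocation exists with probability at least $1-1/m$.
\end{theorem}

The theorem also has consequences when there are no private values at all. Recall that an allocation is \emph{envy-free up to any item (EFX)} if $u_i(M_i)\ge u_i(M_{i'}\setminus\{j\})$ for all $i,i'\in N$ and $j\in M_{i'}$. In the worst case, EFX allocations may fail to exist for monotone submodular utilities \citep{AkramiMaMa26}.

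\begin{corollary}
\label{cor:efx}
Let $\epsilon\in(0,1)$ and $u_i(S)=a_i(S)+v(S)$, and suppose that (i) or (ii) holds with a sufficiently large $C=C(\epsilon,\cD)$. With probability at least $1-1/m$, some allocation has envy at most $n^{-(1-\epsilon)m/(n-1)}$. If the base utilities are monotone, then an EFX allocation exists with probability at least $1-2/m$.
\end{corollary}

\subsection{Warm-Up: Common Values as Money}

We begin with an informal account of the proof. If money were available, we could take any partition, assign its bundles so as to maximize welfare, and remove all envy with payments. The private values make the optimal assignment unique, which leaves a slack of roughly $\sigma$ in the payments. Since the agents agree on the common values, these values act as payments too. So we look for an allocation whose common-value totals match the payments that this same allocation requires, up to a shift and an error of roughly $\sigma$. There are $n^m$ allocations and $n-1$ equations, and solving $n^m\sigma^{n-1}=1$ gives $m=m^*$.

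The equations cannot simply be repaired one at a time. Moving a single item may change all the required payments by far more than $\sigma$, in a manner chosen by the adversary. Instead, we first solve the equations \emph{modulo} a small constant $h$. In this form, typical pairs of allocations behave independently whatever their payments are, and the second moment method applies. What remains is an integer multiple of $h$ in each bundle, which we call its \emph{carry}.

The carries must be removed without moving any item. Suppose that two items have common values $c+z\Delta$ and $c'-z\Delta$, where $z$ is a random bit. If the items go to different agents, then choosing $z$ would let us transfer an amount $\Delta$ between them. If they go to the same agent, then $z$ is irrelevant. The bits are not ours to choose, but the following restatement of Proposition~\ref{prop:pajor} lets us act as if a random half of them were, provided that the other half is irrelevant.

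Say that $W\subseteq P$ \emph{forces} an event $E\subseteq\{0,1\}^P$ if there is an assignment to the bits in $W$ all of whose extensions lie in $E$.

\begin{lemma}
\label{lem:forcing}
Let $z\in\{0,1\}^P$ and $W\subseteq P$ be uniformly random. For every $E\subseteq\{0,1\}^P$,
\[
\Pr[z\in E]\ge\Pr[W\text{ forces }E].
\]
\end{lemma}

\begin{proof}
A set forces $E$ exactly when it is not shattered by the complement of $E$. By Proposition~\ref{prop:pajor}, there are at most $2^{|P|}-(2^{|P|}-|E|)=|E|$ such sets.
\end{proof}

\subsection{The Construction}
\label{sec:construction}

We now start the formal proof. Set
\[
\eta:=\epsilon/20,\qquad k:=\lceil 2/\eta\rceil,\qquad\kappa:=\max\{k,d\}.
\]
Choose $\alpha,\delta>0$ and $x_0$ such that $\varphi\ge\alpha$ on $[x_0,x_0+2\delta]\subseteq[0,1]$. Then choose an integer $Q\ge2$ so large that $h:=\delta/Q$ satisfies
\begin{equation}
\label{eq:h}
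h\le\frac{\alpha^2\delta^3\eta}{6d}\qquad\text{and}\qquad\sum_{l=0}^{\lfloor1/h\rfloor-1}h\cdot\inf_{[lh,(l+1)h)}\varphi\ \ge\ 1-\eta .
\end{equation}
The second inequality can be achieved because $\varphi$ is Riemann integrable. All of these constants depend only on $\epsilon$ and $\cD$. Under either (i) or (ii), taking $C$ large makes $R$ as large as we wish in terms of these constants and $\beta$, and we use this freely.

\paragraph{Partially revealing the common values.}
Before anything is drawn, set aside $n$ items as \emph{anchors}, and for each $\Delta\in\{h,\delta\}$ set aside $\lfloor\eta m\rfloor$ pairs of items, all disjoint. At least $(1-5\eta)m$ items remain.

For each remaining item $j$, the second inequality in \eqref{eq:h} lets us sample $v_j$ from a mixture in which, with probability at least $1-\eta$,
\[
v_j=c_j+hf_j .
\]
Here $c_j$ is a random multiple of $h$, and $f_j$ is uniform on $[0,1)$ and independent of $c_j$. When this part of the mixture is used, we call $j$ \emph{fine}.

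Next, consider a pair $(j,j')$ set aside for $\Delta$. Let $c_j$ be uniform on $[x_0,x_0+\Delta)$, let $c_{j'}$ be uniform on $[x_0+\Delta,x_0+2\Delta)$, and let $z$ be a fair bit, all independent. The pair $(c_j+z\Delta,\,c_{j'}-z\Delta)$ has density $1/(2\Delta^2)$ on two squares, and on these squares the density of $\cD\times\cD$ is at least $\alpha^2$. Hence we can sample $(v_j,v_{j'})$ from a mixture in which, with probability $2\alpha^2\Delta^2$,
\[
v_j=c_j+z\Delta,\qquad v_{j'}=c_{j'}-z\Delta .
\]
When this part of the mixture is used, we call the pair a \emph{coin of size $\Delta$}.

Let $r$ be the largest multiple of $k$ that is at most $(1-7\eta)R$. For large $R$,
\begin{equation}
\label{eq:nr}
(1-8\eta)m\le nr\le(1-7\eta)m .
\end{equation}
Reveal which items are fine, which pairs are coins, and the associated numbers $c_j$. Let $J$ consist of the first $nr$ fine items, or of all of them if there are fewer. For each item that is neither in $J$ nor in a coin, reveal $v_j$ and redefine $c_j:=v_j$. Denote all the revealed information by $\omega$. Conditioned on $\omega$, the numbers $f=(f_j)_{j\in J}$, the bits of the coins, and the private values $\xi$ are independent and have their original distributions.

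Define the \emph{baseline utilities}
\[
\bu_i(S):=a_i(S)+c(S)+\sigma\xi_i(S).
\]
They depend only on $\omega$ and $\xi$. Since $c_j\in[0,1]$ and $\sigma\le K$, their marginals are at most $3K$ in absolute value.

\paragraph{Wiring the coins.}
Let $W$ be a uniformly random subset of the coins. Call $(\omega,W)$ \emph{ample} if $|J|=nr$ and, for both values of $\Delta$, the set $W$ contains at least $\alpha^2\Delta^2\eta m/2$ coins of size $\Delta$. The expected number of fine items is at least $(1-6\eta)m$, and the expected number of coins of size $\Delta$ in $W$ is $\alpha^2\Delta^2\lfloor\eta m\rfloor$. Hoeffding's inequality therefore gives
\begin{equation}
\label{eq:ample}
\Pr[(\omega,W)\text{ is not ample}]\le e^{-\Omega(m)},
\end{equation}
where the implicit constant depends only on $\epsilon$ and $\cD$.

Suppose that $(\omega,W)$ is ample, and let $s_\Delta:=\lfloor\alpha^2\Delta^2\eta R/d\rfloor$. By the first inequality in \eqref{eq:h}, for large $R$ we have
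\begin{equation}
\label{eq:capacity}
s_\delta\ge 3hR/\delta+1\qquad\text{and}\qquad s_h\ge Q .
\end{equation}
The graph $\Gamma_{ns_\Delta}$ of Proposition~\ref{prop:expander} has at most $dns_\Delta/2\le\alpha^2\Delta^2\eta m/2$ arcs. Using any fixed rule, we can thus assign to its arcs distinct coins of size $\Delta$ from $W$; we call these coins \emph{wired}. For a wired coin $(j,j')$, place $j$ at the head of its arc and $j'$ at the tail. The set of items placed at a vertex is a \emph{junction of size $\Delta$}.

\paragraph{Packets.}
Given a partition $\Pi$ of $J$ into blocks of $k$ items, we divide all of $M$ into \emph{packets}, which fall into five classes:
\begin{enumerate}
\item the $n$ anchors, as singletons;
\item the $nr/k$ blocks of $\Pi$;
\item the $ns_\delta$ junctions of size $\delta$;
\item the $ns_h$ junctions of size $h$;
\item each unwired coin as one two-item packet, each remaining item as a singleton, and fewer than $n$ empty packets that make the number of packets in this class divisible by $n$.
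\end{enumerate}
Each packet contains at most $\kappa$ items, and there are at most $m+n\le2m$ packets. An allocation is \emph{even} if it splits no packet and, within each class, gives all agents the same number of packets. Under an even allocation, the bits of the unwired coins do not affect the common value of any bundle. This applies in particular to all coins outside $W$.

\subsection{Bounding the Payments}

Let $\gamma:=e^{-\lambda}/(\beta m^5)$. Given $\omega$, $W$ and $\xi$, call $\Pi$ \emph{priceable} if there are an even allocation $(M_1,\dots,M_n)$ and a vector $p\in\R^n$ such that
\begin{equation}
\label{eq:priceable}
\sum_ip_i=0,\qquad\max_i|p_i|\le hR,\qquad\bu_i(M_i)+p_i\ge\bu_i(M_{i'})+p_{i'}+\gamma\quad\text{for all }i\ne i'.
\end{equation}
The next lemma is the only place where conditions (i) and (ii) are treated differently.

\begin{lemma}
\label{lem:payments}
Fix an ample pair $(\omega,W)$ and a partition $\Pi$. With probability at least $1-2m^{-2}$ over $\xi$, the partition $\Pi$ is priceable.
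\end{lemma}

\begin{proof}
It suffices to satisfy the last condition in \eqref{eq:priceable} with $\max_ip_i-\min_ip_i\le hR$, since we can then subtract the mean from $p$. We will apply Proposition~\ref{prop:assignment} with $b=\beta/\sigma$. As $e^{-\lambda}\le\sigma$, its failure probability is at most $n^3/m^5\le m^{-2}$.

Suppose first that (i) holds, so that the baseline utilities are additive. Apply Proposition~\ref{prop:assignment} to the matrix of baseline utilities for the anchors. This assigns one anchor to each agent, with margin $\gamma$ and with payments whose range is at most $6K$. For each of the other four classes, regard the packets as objects and add $3K\kappa$ to their values, which then lie in $[0,6K\kappa]$. Proposition~\ref{prop:dollar} divides the class equally, with payments whose range is at most $6K\kappa$. The added constant affects no comparison, because all agents receive the same number of packets. Adding up the five allocations and payment vectors, we obtain an even allocation with margin $\gamma$ and with payments of range at most $30K\kappa$. This is at most $hR$ when $C$ is large.

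Now suppose that (ii) holds. Independently of $\xi$, divide each class equally and uniformly at random among $n$ bundles $B_1,\dots,B_n$, and let $X_{il}:=\bu_i(B_l)$. Condition on the bundles and on the private values of all items other than the anchors. Each bundle contains exactly one anchor, so the entries of $X$ are independent with densities at most $\beta/\sigma$. Except with probability $m^{-2}$, Proposition~\ref{prop:assignment} assigns the bundles to the agents with margin $\gamma$, and the resulting allocation is even.

To bound the range of the payments, fix $\xi$ instead. The bundles are identically distributed, so $\mu_i:=\E[X_{il}]$ does not depend on $l$. Expose the at most $2R$ packets of $B_l$ one at a time. Two possible outcomes of a step can be coupled by transposing the two packets in question. The final bundles are then equal or differ by an exchange of one packet, which changes $\bu_i$ by at most $6K\kappa$. By Azuma's inequality,
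\[
\Pr\left[|X_{il}-\mu_i|>6K\kappa\sqrt{20R\log m}\,\right]\le2m^{-5}.
\]
Hence, except with probability $2m^{-3}$, any two entries in the same row of $X$ differ by at most $54K\kappa\sqrt{R\log m}$, and the same bound applies to the range of the payments. Since $m/\log m$ is increasing, (ii) implies that $R/\log m\ge CK^2/(2\log C+3)$. The range is therefore at most $hR$ when $C$ is large. The total failure probability is at most $m^{-2}+2m^{-3}\le2m^{-2}$.
\end{proof}

\subsection{Matching the Payments Modulo $h$}

The allocation associated with a priceable partition $\Pi$ groups the blocks of $\Pi$ in a way that we do not control, and the same goes for its payments. The following lemma therefore allows both to be arbitrary, as long as they do not depend on $f$. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{lemma}
\label{lem:residues}
Let $|J|=\nu=nr$, where $k\ge3$ divides $r$, and let $(f_j)_{j\in J}$ be independent and uniform on $[0,1)$. Let $\cG$ contain at least half of the partitions of $J$ into blocks of size $k$. For each $\Pi\in\cG$, fix real numbers $\tau^\Pi_1,\dots,\tau^\Pi_{n-1}$ and a partition $(J^\Pi_1,\dots,J^\Pi_n)$ of $J$ into sets of size $r$, each a union of blocks of $\Pi$. Let $q\in(0,1]$, and suppose that
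\[
\psi:=\frac{n(\nu+1)}{q}\exp\left(-\left(1-\frac2k\right)\frac{\nu\log n}{n-1}\right)\le\frac12 .
\]
Then, with probability at least $1-8n\psi$, some $\Pi\in\cG$ satisfies
\[
\left\|f(J^\Pi_i)-\frac{f(J)}{n}-\tau^\Pi_i\right\|\le\frac q2\qquad\text{for all }i<n .
\]
\end{lemma}

\begin{proof}
Let $F$ be the fractional part of $f(J)$. Modulo $1$, the number $f(J)/n$ equals $(F+\ell)/n$ for some $\ell\in\{0,\dots,n-1\}$. Fix $\ell$, and let $E_\Pi$ be the event that
\[
\left\|f(J_i^\Pi)-\frac{F+\ell}{n}-\tau_i^\Pi\right\|\le\frac q2\qquad\text{for all }i<n .
\]
By a union bound over $\ell$, it suffices to show that $Z:=|\{\Pi\in\cG:E_\Pi\text{ occurs}\}|$ is zero with probability at most $8\psi$.

\paragraph{Joint probabilities.}
Linearly independent integer linear forms in $f$ are independent and uniform modulo $1$, because they define a surjective homomorphism of tori. The indicator vectors of $J,J^\Pi_1,\dots,J^\Pi_{n-1}$ are linearly independent. Conditioning on $F$, we get $\Pr[E_\Pi]=q^{n-1}$.

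For $\Pi,\Pi'\in\cG$, form the bipartite multigraph whose vertices are the sets $J_i^\Pi$ and $J_i^{\Pi'}$, with one edge for each item of $J$ joining the two sets that contain it. Let $t=t(\Pi,\Pi')$ be its number of components. The incidence matrix of this graph has rank $2n-t$, and its rows are the indicator vectors of the $2n$ sets. We can thus extend the indicators of $J,J^\Pi_1,\dots,J^\Pi_{n-1}$ to a basis of the row space by adding $n-t$ of the indicators of $J^{\Pi'}_1,\dots,J^{\Pi'}_{n-1}$. Keeping only the corresponding constraints of $E_{\Pi'}$ gives
\[
\Pr[E_\Pi\cap E_{\Pi'}]\le q^{(n-1)+(n-t)}=q^{2(n-1)}\cdot q^{-(t-1)} .
\]
Let $\Pi,\Pi'$ now be independent and uniform among \emph{all} partitions of $J$ into blocks of size $k$, and let $\rho_t$ be the probability that both lie in $\cG$ and $t(\Pi,\Pi')=t$. Since $\cG$ has density at least $1/2$, Chebyshev's inequality yields
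\begin{equation}
\label{eq:chebyshev}
\Pr[Z=0]\le\frac{\operatorname{Var}[Z]}{\E[Z]^2}\le4\sum_{t=2}^n\rho_t\,q^{-(t-1)} .
\end{equation}

\paragraph{Counting components.}
If there are $t$ components, then their edge sets form an ordered partition of $J$ into parts of sizes $rn_1,\dots,rn_t$, for some positive integers $n_1,\dots,n_t$ with sum $n$. Every part is a union of blocks of $\Pi$ and also a union of blocks of $\Pi'$.

Fix $n_1,\dots,n_t$, and let $H:=\sum_s(n_s/n)\log(n/n_s)$. Let $B$ be the number of ordered partitions of $J$ with these part sizes. Let $A$ be the number of them whose parts are unions of blocks of a given $\Pi$. The standard entropy bounds on multinomial coefficients give
\[
A=\binom{\nu/k}{rn_1/k,\dots,rn_t/k}\le e^{\nu H/k},\qquad B=\binom{\nu}{rn_1,\dots,rn_t}\ge\frac{e^{\nu H}}{(\nu+1)^{t-1}} .
\]
By symmetry, a fixed ordered partition is compatible with a random $\Pi$ with probability $A/B$. The probability that some ordered partition with these sizes is compatible with both $\Pi$ and $\Pi'$ is therefore at most
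\[
B\cdot(A/B)^2\le(\nu+1)^{t-1}e^{-(1-2/k)\nu H}.
\]

By concavity, $H$ is smallest for the sizes $(1,\dots,1,n-t+1)$. Moreover, $x\log(n/x)\ge(n-x)\frac{\log n}{n-1}$ for all $x\in[1,n]$, since the left side is concave and equality holds at both endpoints. Taking $x=n-t+1$, we find that
\[
H\ge\frac1n\left((t-1)\log n+(t-1)\frac{\log n}{n-1}\right)=(t-1)\frac{\log n}{n-1}.
\]
There are at most $n^{t-1}$ choices of $n_1,\dots,n_t$, so $\rho_t\,q^{-(t-1)}\le\psi^{t-1}$. The right side of \eqref{eq:chebyshev} is thus at most $4\psi/(1-\psi)\le8\psi$.
\end{proof}

\subsection{Routing the Carries}

Setting the bit of a wired coin to $1$ moves common value from the owner of its tail junction to the owner of its head junction. We next show that these transfers can realize all the carries that we will encounter, however the junctions are distributed.

\begin{lemma}
\label{lem:routing}
Fix an ample pair $(\omega,W)$, a partition $\Pi$, and an even allocation $(M_1,\dots,M_n)$. Let $y\in(h\Z)^n$ satisfy $\sum_iy_i=0$ and $\max_i|y_i|\le3hR$. Then the bits of the wired coins can be set so that, whatever the other bits are,
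\[
v(M_i)=c(M_i)+hf(M_i\cap J)+y_i\qquad\text{for all }i\in N .
\]
\end{lemma}

\begin{proof}
Fix $\Delta\in\{h,\delta\}$, and let $x\in\Z^n$ satisfy $\sum_ix_i=0$ and $\max_i|x_i|\le s_\Delta$. We claim that the wired coins of size $\Delta$ can be set to make a net transfer of $\Delta x_i$ to each agent $i$. Contract the junctions held by each agent to a single node. We need a set of arcs whose net inflow at node $i$ is $x_i$. By the integral max-flow min-cut theorem, such a set exists if every $T\subseteq N$ has at least $\sum_{i\in T}x_i$ entering arcs. Since $x$ sums to zero,
\[
\sum_{i\in T}x_i\le s_\Delta\min\{|T|,\,n-|T|\}.
\]
Each agent holds exactly $s_\Delta$ of the $ns_\Delta$ junctions. Proposition~\ref{prop:expander}, applied to the junctions held by $T$ or by $N\setminus T$, shows that at least this many arcs enter $T$. This proves the claim.

Now round each coordinate of $y/\delta$ up or down to obtain an integer vector $x$ with sum zero, and let $x':=(y-\delta x)/h$. Since $\delta=Qh$, the vector $x'$ is also integral with sum zero. By \eqref{eq:capacity}, we have $|x_i|\le3hR/\delta+1\le s_\delta$ and $|x'_i|\le Q\le s_h$. Apply the claim to $x$ with $\Delta=\delta$ and to $x'$ with $\Delta=h$. The unwired coins have no effect because the allocation is even.
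\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Given $\omega$, $\xi$ and $f$, the utilities are determined by the bits of the coins. Let $E$ be the set of bit vectors for which an envy-free allocation exists. Applying Lemma~\ref{lem:forcing} and averaging over $\omega$, $\xi$ and $f$, we see that it suffices to prove
\[
\Pr_{\omega,W,\xi,f}[W\text{ forces }E]\ge1-1/m .
\]

Fix an ample pair $(\omega,W)$, and let $\cG$ be the set of priceable partitions. By Lemma~\ref{lem:payments} and Markov's inequality, with probability at least $1-4m^{-2}$ over $\xi$, the set $\cG$ contains at least half of all partitions of $J$ into blocks of size $k$. Fix such a $\xi$. For each $\Pi\in\cG$, fix an even allocation $M^\Pi$ and payments $p^\Pi$ satisfying \eqref{eq:priceable}. None of these choices depends on $f$.

We apply Lemma~\ref{lem:residues} with $J_i^\Pi:=M_i^\Pi\cap J$, $\tau_i^\Pi:=p_i^\Pi/h$ and $q:=\gamma/n$. The assumption $m\ge(1+\epsilon)m^*$ gives $\lambda\le L/(1+\epsilon)\le(1-10\eta)L$. By \eqref{eq:nr} and the choice of $k$, we have $(1-2/k)\nu\ge(1-9\eta)m$. Consequently,
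\[
\psi\le2\beta m^8\,e^{\lambda-(1-9\eta)L}\le2\beta m^8e^{-\eta L}\le m^{-4},
\]
where the last step holds for large $R$ by \eqref{eq:L}. With probability at least $1-8m^{-3}$ over $f$, the lemma provides a partition $\Pi\in\cG$. We drop the superscript $\Pi$ and define
\[
w_i:=p_i-hf(J_i)+\frac{hf(J)}{n}\qquad\text{for }i\in N.
\]
These numbers sum to zero and satisfy $|w_i|\le hR+hr\le2hR$. For each $i<n$, the choice of $\Pi$ ensures that $w_i$ is within $hq/2\le\gamma/(2n)$ of some $y_i\in h\Z$. Put $y_n:=-\sum_{i<n}y_i$. Then $|y_i-w_i|<\gamma/2$ for every $i\in N$, and in particular $|y_i|\le3hR$ for large $R$.

Set the wired coins as in Lemma~\ref{lem:routing}, and set the other coins of $W$ arbitrarily. Whatever the bits outside $W$ are, we have for all $i,i'\in N$ that
\begin{align*}
u_i(M_{i'})&=\bu_i(M_{i'})+hf(J_{i'})+y_{i'}\\
&=\bu_i(M_{i'})+p_{i'}+\frac{hf(J)}{n}+(y_{i'}-w_{i'}).
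\end{align*}
The third term is the same for all bundles, and the last term is smaller than $\gamma/2$ in absolute value. By \eqref{eq:priceable}, every agent strictly prefers her own bundle to every other bundle. Hence $W$ forces $E$.

Including \eqref{eq:ample}, the total failure probability is at most $e^{-\Omega(m)}+4m^{-2}+8m^{-3}$, which is at most $1/m$ when $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:efx}]
Add artificial uniform private values with $\sigma:=e^{-(1-\epsilon/2)L}$. Then $m\ge(1+\epsilon/2)m^*$, so Theorem~\ref{thm:existence} gives an envy-free allocation with probability at least $1-1/m$. Removing the artificial values creates envy at most $\sigma m$. By \eqref{eq:L}, for large $R$ this is at most $e^{-(1-\epsilon)L}=n^{-(1-\epsilon)m/(n-1)}$, which in turn is at most $m^{-3}$. Except with probability $\beta m^{-2}\le1/m$, every $v_j$ exceeds $m^{-3}$. If the base utilities are monotone, removing any item from a bundle then lowers its utility by more than the envy.
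\end{proof}

\section{Non-Existence}
\label{sec:non-existence}

We now show that the threshold $m^*$ cannot be lowered, even when the base utilities are zero.

\begin{theorem}
\label{thm:non-existence}
For every $\epsilon\in(0,1)$, there is an $m_0$ depending only on $\epsilon$ and $\beta$ with the following property. If all agents have the same monotone base utility and $m_0\le m\le(1-\epsilon)m^*$, then an envy-free allocation exists with probability at most $n^{-\epsilon m/2}$.
\end{theorem}

\begin{proof}
Let $a$ be the base utility. Almost surely, an agent with an empty bundle envies every nonempty bundle. We may therefore assume that $R\ge1$ and consider only allocations whose bundles are all nonempty.

Fix such an allocation, and assume without loss of generality that $M_n$ is a smallest bundle. If agents $i$ and $n$ do not envy each other, then
\[
\bigl|a(M_i)+v(M_i)-a(M_n)-v(M_n)\bigr|\le\sigma|M_i| .
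\]
Condition on the common values in $M_n$. The sums $v(M_i)$ for $i<n$ are independent and have densities at most $\beta$. Using the AM--GM inequality, the probability that the allocation is envy-free is therefore at most
\[
\prod_{i<n}2\beta\sigma|M_i|\le\left(\frac{2\beta\sigma m}{n-1}\right)^{n-1}\le(4\beta\sigma R)^{n-1}.
\]
The assumption on $m$ implies that $\sigma=e^{-\lambda}$ and $\lambda\ge(1+\epsilon)L$. A union bound over the $n^m=e^{(n-1)L}$ allocations shows that an envy-free allocation exists with probability at most
\[
\exp\bigl((n-1)(\log(4\beta R)-\epsilon L)\bigr).
\]
If $m=Rn$ is large, then so is $R$ or $n$. In either case, $\log(4\beta R)\le\frac\epsilon2R\log n\le\frac\epsilon2L$, and the bound is at most $e^{-\epsilon(n-1)L/2}=n^{-\epsilon m/2}$.
\end{proof}

The term $Kn$ is necessary as well. This is where divisibility remains an obstacle.

\begin{proposition}
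\label{prop:linear}
Let $\sigma\le1$ and $a_i(S)=K|S|$ for all $i\in N$. If $m<Kn/2$ and $n$ does not divide $m$, then no allocation is envy-free.
\end{proposition}

\begin{proof}
Let $s=\lfloor R\rfloor<K/2$. Some agent receives at most $s$ items, which are worth at most $(K+2)s$ to her. Another agent receives at least $s+1$ items, which are worth at least $K(s+1)>(K+2)s$ to everyone.
\end{proof}

Neither source of randomness can be dropped from the model. Without common values, the same argument with $a_i(S)=|S|$ rules out envy-freeness whenever $m<n/\sigma$ and $n\nmid m$. Without private values, agents with the same monotone base utility would need nonempty bundles of exactly equal value, an event of probability zero.

\section{Discussion}

We have determined how many items are needed for envy-freeness when worst-case additive utilities are perturbed by a common value and by private noise. The answer depends on two features of the instance. The spread of the common values must be large enough to offset the imbalance caused by a single item, which requires order $Kn$ items. The number of allocations must be large enough to supply $n-1$ payments to precision $\sigma$, which requires $m^*$ items. Divisibility matters only through the first requirement.

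For non-additive utilities our bounds match once $m^*$ dominates $K^2n\log(Kn)$, and we do not know whether $O(Kn+m^*)$ items always suffice. The additional factor comes entirely from Lemma~\ref{lem:payments}. Removing it seems related to bounding subsidies for general utilities, where the known guarantees are weaker than in the additive case \citep{DupreSu26}.

A second question is algorithmic. Efficient algorithms are unlikely to reach the threshold for all $\sigma$. For two agents with zero base utilities, an envy-free allocation splits $m$ random numbers into two parts whose sums differ by at most $\sigma m$. Near the threshold this difference is exponentially small, a regime of number partitioning that is believed to be intractable \citep{GamarnikKi23}. When $\sigma$ is only polynomially small, however, it is open whether an envy-free allocation can be found in polynomial time with a near-linear number of items. It would also be interesting to treat multiplicative common values, for which the effect of a coin can no longer be cancelled by keeping its two items together.

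\appendix

\section{Proofs of Propositions~\ref{prop:assignment} and~\ref{prop:dollar}}
\label{app:payments}

\begin{proof}[Proof of Proposition~\ref{prop:assignment}]
The \emph{weight} of a permutation $\pi$ is $\sum_iX_{i\pi(i)}$. Fix an entry $(i,l)$ and condition on all the other entries. The largest weight of a permutation that uses $(i,l)$, minus the largest weight of one that does not, equals $X_{il}$ minus a constant. This difference lies in $[0,n\gamma)$ with probability at most $bn\gamma$. If the two largest weights among all permutations differ by less than $n\gamma$, then this event occurs for any entry used by the best permutation but not by the second best. So, with probability at least $1-n^3b\gamma$, some permutation $\pi$ outweighs every other one by at least $n\gamma$.

In this case, consider the complete directed graph on $N$ in which the arc $(i,i')$ has weight $X_{i\pi(i')}-X_{i\pi(i)}+\gamma$. Reassigning along a cycle loses at least $n\gamma$, so no cycle has positive weight. Let $p_i$ be the largest weight of a walk starting at $i$, allowing the empty walk. Then $p_i\ge X_{i\pi(i')}-X_{i\pi(i)}+\gamma+p_{i'}$ for all $i\ne i'$, as required. The same inequality gives $p_{i'}-p_i\le X_{i\pi(i)}-X_{i\pi(i')}$, which proves the last assertion.
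\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dollar}]
Proceed in rounds $t=1,\dots,s$. In round $t$, take a maximum-weight matching between the agents and the remaining objects. Since the values are nonnegative, we may assume that every agent $i$ is matched, say to $x_i^t$. By linear programming duality, there are numbers $\theta_i^t\ge0$ and prices $q^t(x)\ge0$ such that
\[
\theta_i^t+q^t(x)\ge u_i(x)
\]
for every agent $i$ and every remaining object $x$. Equality holds on matched pairs, and unmatched objects have price zero. In particular,
\[
u_i(x_i^t)-q^t(x_i^t)\ge u_i(x_{i'}^t)-q^t(x_{i'}^t)\qquad\text{for all }i,i'.
\]
Summing over $t$, we see that the payments $p_i:=B-\sum_tq^t(x_i^t)$ eliminate all envy.

It remains to bound these payments. Set $\theta_i^0:=B$. For $t\ge2$, the object $x_i^t$ was unmatched in round $t-1$, so $u_i(x_i^t)\le\theta_i^{t-1}$; this inequality also holds for $t=1$. Thus $0\le q^t(x_i^t)\le\theta_i^{t-1}-\theta_i^t$. The sum telescopes, and we conclude that $p_i\in[0,B]$.
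\end{proof}

\end{document}
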